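\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\RR{{\mathbb{R}}}
\def\Oc{\RR^N\setminus\Omega}
\def\Ob{\overline\Omega}
\def\K{{\mathcal K}}
\def\U{{\mathcal U}}
\def\C{{\mathcal C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Threshold dynamics and contact angles]{Threshold dynamics for
wetting converges to mean curvature flow with Young's contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the thresholding scheme for wetting in a smooth bounded
domain, in which the solid acts on the two phases through a nonlocal
flux term. We prove that it converges to the level set mean curvature
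flow with Young's contact angle. The result holds for all times, in
every dimension and for every angle in $(0,\pi)$, with no assumption
on the convergence of energies. For the variant that uses a wider
kernel for the solid, we prove convergence to classical solutions and
show that convergence may fail after the interface touches the wall.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove that mean curvature flow with a prescribed contact
angle is the limit of a scheme that alternates one convolution and one
thresholding.

Let $\Omega\subset\RR^N$, $N\ge2$, be a smooth bounded domain with
exterior normal $\nu$. Let $J\ge0$ be bounded, radial and radially
nonincreasing, with $\int J=1$. Let $G$ be radial and integrable, and
let $g$ be smooth and bounded in $\RR^N$. We assume that
$$
\int_{\RR^N}\big(J(z)+|G(z)|\big)|z|^\gamma\,dz<\infty
\qquad\mbox{for some }\gamma\in(1,2).
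$$
Put $J_\ep=\ep^{-N}J(\cdot/\ep)$, $G_\ep=\ep^{-N}G(\cdot/\ep)$ and,
for $u:\Ob\to[-1,1]$,
$$
P_\ep u(x)=\int_\Omega J_\ep(x-y)u(y)\,dy
+\int_{\Oc}G_\ep(x-y)g(y)\,dy .
$$
The scheme is
\begin{equation}\label{scheme}
u_\ep^{k+1}=1\ \mbox{ where }P_\ep u^k_\ep>0,\qquad
u_\ep^{k+1}=-1\ \mbox{ where }P_\ep u^k_\ep<0 .
\end{equation}
Where $P_\ep u_\ep^k=0$, any measurable choice in $[-1,1]$ is allowed.
We set $u_\ep(x,t)=u_\ep^{\lfloor t/h\rfloor}(x)$, with time step
$$
h=C_J\ep^2,\qquad
C_J=\frac{\int_0^\infty J(r)r^N\,dr}
{2(N-1)\int_0^\infty J(r)r^{N-2}\,dr}.
$$

In this model each point joins the phase that prevails around it. The
first integral counts the two phases inside the container, and the
second one is the preference of the solid for one of them. The same
splitting defines the nonlocal Neumann problem of Cort\'azar, Elgueta,
Rossi and Wolanski \cite{CERW}, which approximates the heat equation.
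Here the expected limit is the level set problem
\begin{equation}\label{mcf}
\begin{cases}
w_t=\K[w]:=\Delta w-\dfrac{D^2w\,\nabla w\cdot\nabla w}{|\nabla w|^2}
&\mbox{in }\Omega\times(0,\infty),\\[6pt]
\nabla w\cdot\nu=\beta(x)|\nabla w|
&\mbox{on }\partial\Omega\times(0,\infty),\\
w(x,0)=w_0(x)&\mbox{in }\Ob,
\end{cases}
\end{equation}
where
$$
\beta(x)=g(x)\,\frac{\int G(z)|z_N|\,dz}{\int J(z)|z_N|\,dz}.
$$
The boundary condition is Young's law: the phase $\{w>0\}$ meets the
wall at the angle $\theta$ given by $\cos\theta=\beta$.

In the whole space, \eqref{scheme} is the scheme of Merriman, Bence and
Osher \cite{MBO}. Its convergence was proved by Evans \cite{E} and by
Barles and Georgelin \cite{BG}; see \cite{IPS}, \cite{CS} for other
kernels. In a bounded domain, Ishii and Ishii \cite{II} treated the
right angle, which corresponds to $g=0$. For other angles, Xu, Wang and
Wang \cite{XWW}, building on Esedo\=glu and Otto \cite{EO}, proposed
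the choice
\begin{equation}\label{one}
J=\mbox{a Gaussian},\qquad G=J,\qquad g=\cos\theta .
\end{equation}
The later variant \cite{WWX} uses a second Gaussian for the solid,
\begin{equation}\label{two}
G(z)=\lambda^{-(N+1)/2}J(z/\sqrt\lambda),\qquad g=\cos\theta,
\qquad\lambda>1 .
\end{equation}
In both cases $\beta=\cos\theta$. These papers also impose a volume
constraint, which we do not consider. They support the schemes by
energy stability, $\Gamma$-convergence, formal asymptotics and
computations. As far as we know, convergence of the dynamics for
$\theta\ne\pi/2$ has remained open, even for smooth flows and short
times. The related theorem of Laux and Otto \cite{LO} for networks
assumes that the energies converge. Convergence to \eqref{mcf} is known
for a different scheme, which solves a total variation problem at each
step; see Eto and Giga \cite{EG} and, for general domains, Eto and
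Jang \cite{EJ}.

\medskip

The difficulty can be seen on a flat wall. Let $\Omega=\{x_N>0\}$, let
$g$ be constant, and take the wedge $u=\sgn(n\cdot x)$ with $|n|=1$. At
a point of the interface at height $\ep s$, the value of $P_\ep u$ is
\begin{equation}\label{defect}
D_n(s)=\int_{\{z_N>s\}}\big(J(z)\sgn(n\cdot z)+g\,G(z)\big)\,dz .
\end{equation}
For \eqref{one}, $D_n(0)$ vanishes when the opening of the wedge is
$\frac\pi2(1-\cos\theta)$. This is not Young's angle unless
$\theta=\pi/2$. (Compare the nonlocal Young law of \cite{MV}. In
\eqref{two}, the value $\sqrt\lambda=\pi\cos\theta/(\pi-2\theta)$
makes $D_n(0)$ vanish at Young's angle.) Hence \eqref{one} is not
pointwise consistent with the boundary condition, and the theorem of
Barles and Souganidis \cite{BS1} on monotone schemes does not give the
result. Young's law appears only after an integration across the
boundary layer. Since $J$ is radial,
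$\int J(z)\,z\sgn(n\cdot z)\,dz=n\int J(z)|z_N|\,dz$, and therefore
\begin{equation}\label{total}
\int_0^\infty D_n(s)\,ds=c_J\,(n_N+\beta),\qquad
c_J=\frac12\int J(z)|z_N|\,dz .
\end{equation}

We take from \cite{CERW} the two ideas that deal with such a defect.
The first is that the boundary condition is decided by the integral of
the defect across the layer; this is how the constant $C_2$ is fixed
in that paper. The second is to dominate the remaining errors by an
auxiliary function and use comparison. In \cite{CERW} the first idea is
carried out by linear duality, which is not available for
\eqref{scheme}. Its replacement is Lemma \ref{invasion}, which shows
that a wedge with positive total defect invades the whole half space.

\medskip

We use two conditions on the strength of the wall. In both,
$0<\kappa<1$ is a constant and $\|g\|=\sup|g|$:
\begin{gather}
\|g\|\,|G|\le\kappa J,\tag{D}\label{D}\\
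\|g\|\int|G|\min(|z_N|,L)\,dz\le\kappa\int J\min(|z_N|,L)\,dz
\quad\mbox{for all }L>0.\tag{H}\label{H}
\end{gather}
Condition \eqref{D} implies \eqref{H}, and \eqref{H} implies
$|\beta|\le\kappa$. If $\|\cos\theta\|<1$, then \eqref{one} satisfies
\eqref{D}, and a change of variables shows that \eqref{two} satisfies
\eqref{H}.

We say that the initial data $u_\ep^0$ \emph{approximate}
$w_0\in C(\Ob)$ if, on each compact subset of
$\{x\in\Ob:\pm w_0>0\}$, we have $u^0_\ep=\pm1$ for all small $\ep$. An
example is $u^0_\ep=\sgn w_0$. Our main result is the following.

\begin{teo}\label{main}
Assume \eqref{D}. Let $u_\ep^0$ approximate $w_0\in C(\Ob)$ and let
$w$ be the viscosity solution of \eqref{mcf}. Then, on each compact
subset of
$$
\{(x,t)\in\Ob\times[0,\infty):\ \pm w(x,t)>0\},
$$
we have $u_\ep=\pm1$ for all small $\ep$.
\end{teo}

In particular, if $\{w=0\}$ has measure zero, then $u_\ep\to\sgn w$ in
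$L^1(\Omega\times(0,t_*))$ for every $t_*$. The domain need not be
convex and the angle may vary along the wall. The flow may develop
singularities, attach to the wall and detach from it.

Under the weaker condition \eqref{H} we obtain convergence as long as
the flow is classical. This covers the scheme \eqref{two}.

\begin{teo}\label{smooth}
Assume \eqref{H}. Let $\varphi$ be smooth in $\RR^N\times\RR$ and let
$\Gamma=\{\varphi=0\}\cap(\Ob\times[0,t_*])$. Assume that
$\nabla\varphi\ne0$ and $\varphi_t=\K[\varphi]$ on $\Gamma$, and that
$\nabla\varphi\cdot\nu=\beta|\nabla\varphi|$ at the points of $\Gamma$
on $\partial\Omega$. If $u_\ep^0$ approximate $\varphi(\cdot,0)$, then
on each compact subset of $\{\pm\varphi>0\}\cap(\Ob\times[0,t_*])$ we
have $u_\ep=\pm1$ for all small $\ep$.
\end{teo}

One cannot replace \eqref{D} by \eqref{H} in Theorem \ref{main}. A
wider kernel keeps a microscopic film on the wall, and this film has a
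macroscopic effect.

\begin{teo}\label{fail}
Let $N=2$, let $J$ be a Gaussian, and let $G$, $g$ be given by
\eqref{two} with $\lambda>1$ and constant $\theta\in(0,\pi/2)$. There
are a smooth bounded domain $\Omega$, a smooth $w_0$ and a nonempty
open set $\Omega'\subset\Omega$ such that $w<0$ in
$\Ob\times[2,\infty)$, while the scheme started from $\sgn w_0$
satisfies $u_\ep=1$ in $\Omega'\times[0,\infty)$ for all small $\ep$.
\end{teo}

The case $\theta>\pi/2$ follows by exchanging the phases.

In Section \ref{s.limit} we recall the theory of \eqref{mcf} and the
interior expansion of the scheme. Section \ref{s.flat} is devoted to
the flat wall, and Section \ref{s.bar} to barriers in $\Omega$. Theorem
\ref{main} is proved in Section \ref{s.main}, and Theorems \ref{smooth}
and \ref{fail} in Section \ref{s.wide}.

\section{The limit problem and interior consistency}\label{s.limit}

We write $n=\nabla\varphi/|\nabla\varphi|$ and agree that $\sgn0=-1$.
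We fix a smooth function $\rho$ on $\RR^N$ that is positive exactly in
$\Omega$ and equals the signed distance near $\partial\Omega$. Thus
$\nabla\rho=-\nu$ on $\partial\Omega$.

\begin{defi}\label{visc}
A bounded lower semicontinuous function $v$ on $\Ob\times[0,\infty)$ is
a supersolution of \eqref{mcf} if the following holds whenever
$\varphi$ is smooth and $v-\varphi$ has a local minimum at
$(x_0,t_0)$, $t_0>0$. Either $x_0\in\partial\Omega$ and
$\nabla\varphi\cdot\nu\ge\beta|\nabla\varphi|$ at $(x_0,t_0)$, or, at
that point,
$$
\varphi_t\ge\K[\varphi]\ \mbox{ if }\nabla\varphi\ne0,\qquad
\varphi_t\ge0\ \mbox{ if }\nabla\varphi=0\mbox{ and }D^2\varphi=0 .
$$
\end{defi}

Subsolutions are defined symmetrically. By \cite{BG} this agrees with
the definition that uses semicontinuous envelopes of $\K$. We shall use
the following result of Barles \cite[Theorem 3.1]{B}; see also
\cite{IS} and \cite[Section 2]{EG}.

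\begin{teo}\label{comp}
Let $\beta$ be smooth with $\max_{\partial\Omega}|\beta|<1$. For every
$w_0\in C(\Ob)$, problem \eqref{mcf} has a unique continuous viscosity
solution $w$. If $v$ is a supersolution and $v(\cdot,0)\ge w_0$, then
$v\ge w$.
\end{teo}

Two elementary facts will be needed. The moment assumption gives
\begin{equation}\label{tail}
\int_{\{|z|>R\}}(J+|G|)\,dz=o(R^{-\gamma})\qquad\mbox{as }R\to\infty .
\end{equation}
Dividing \eqref{H} by $L$ and letting $L\to0$ gives
$\|g\|\int|G|\le\kappa$. As $\Omega$ is smooth and the kernels are
radial, it follows that for fixed $r>0$, uniformly in $x\in\Ob$,
\begin{equation}\label{pure}
u=1\mbox{ in }B_r(x)\cap\Omega\quad\Longrightarrow\quad
P_\ep u(x)\ge\frac{1-\kappa}2-o(1).
\end{equation}

The next lemma is the usual consistency computation (see \cite{IPS}),
written for a general small parameter.

\begin{lema}\label{cons}
Let $\delta_i\to0^+$, $R_i\to\infty$ and $f_i\in C^2(B_{R_i})$. Assume
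that $\liminf f_i(0)/\delta_i\ge\tau$, that $\nabla f_i(0)\to p\ne0$,
that $|D^2f_i|\le C\delta_i$ in $B_{R_i}$, and that $D^2f_i/\delta_i$
converges locally uniformly to a constant matrix $Q$. Then, with
$n=p/|p|$ and a constant $c_0=c_0(J)>0$,
$$
\liminf_{i\to\infty}\frac1{\delta_i}\int_{B_{R_i}}J\sgn f_i\,dz
\ge\frac{c_0}{|p|}\Big(\tau+C_J\big(\tr Q-Qn\cdot n\big)\Big).
$$
\end{lema}

\begin{proof}
After lowering $f_i$ by a constant we may assume that
$f_i(0)/\delta_i\to\tau$. For $\omega\in S^{N-1}$, Taylor's formula
gives
$$
r^{-1}f_i(r\omega)=\nabla f_i(0)\cdot\omega+\delta_ie_i(r,\omega),
\qquad |e_i|\le C(r^{-1}+r).
$$
For fixed $r$, $e_i\to\tau/r+\frac r2Q\omega\cdot\omega$ uniformly in
$\omega$. The function $\sgn(\nabla f_i(0)\cdot\omega)$ has zero mean,
and it differs from $\sgn f_i(r\omega)$ only on a belt of width
$C\delta_i(r^{-1}+r)$. Hence
$\delta_i^{-1}\int_{S^{N-1}}\sgn f_i(r\omega)\,d\omega$ is bounded by
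$C(r^{-1}+r)$ and converges to
$$
\frac2{|p|}\int_{S^{N-1}\cap n^\perp}
\Big(\frac\tau r+\frac r2Q\omega\cdot\omega\Big)
=\frac{2|S^{N-2}|}{|p|}\Big(\frac\tau r+
\frac{r\,(\tr Q-Qn\cdot n)}{2(N-1)}\Big).
$$
Multiply by $J(r)r^{N-1}$ and use dominated convergence.
\end{proof}

\section{The scheme in a half space}\label{s.flat}

In this section we assume \eqref{H}. We take $\ep=1$ and the domain
$\RR^N_+=\{x_N>0\}$, and we freeze $g$ at one of its values, so that
$\beta$ is a constant. Put
$$
K(\sigma)=\int_{\RR^{N-1}}J(z',\sigma)\,dz',\qquad
T(s)=\int_s^\infty K,\qquad V(s)=g\int_{\{z_N>s\}}G .
$$
For $E\subset\overline{\RR^N_+}$, the continuous function
$$
PE(x)=\int_{\RR^N_+}J(x-y)\big(2\chi_E(y)-1\big)\,dy+V(x_N)
$$
increases with $E$. If $E$ has full measure, then
$PE=1-T+V\ge(1-\kappa)/2$.

For $M\subset[0,\infty)$ we write $M^c=[0,\infty)\setminus M$ and
$$
\Pi(M)=\int_M\int_{M^c}K(s-s')\,ds'\,ds=\Pi(M^c).
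$$
We first check that a film on the wall costs more than it gains.

\begin{lema}\label{film}
If $|M|<\infty$, then $\Pi(M)\ge\int_0^{|M|}T$ and
$|\int_MV|\le\kappa\,\Pi(M)$.
\end{lema}

\begin{proof}
We have $\Pi(M)=\int_M(1-T)-\iint_{M\times M}K(s-s')$. Replace $M$ by
$(0,|M|)$. The first term does not increase, because $T$ is
nonincreasing. The double integral does not decrease, by the Riesz
rearrangement inequality. Since $\Pi((0,L))=\int_0^LT$, the first claim
follows. Next, $|V|$ is bounded by the nonincreasing function
$\|g\|\int_{\{z_N>s\}}|G|$. By \eqref{H}, the integral of this function
over $(0,L)$ is at most $\kappa\int_0^LT$. This gives the second claim.
\end{proof}

The following lemma is the heart of the paper. In its proof we
integrate an inequality over the set where one graph lies above
another, as in the comparison principle of Concus and Finn \cite{CF}
for capillary surfaces.

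\begin{lema}\label{invasion}
Let $|n|=1$, $-\beta<n_N<1$ and $c\in\RR$. Define
$$
E_0=\{x\in\overline{\RR^N_+}:n\cdot x>c\},\qquad
E_{j+1}=E_j\cup\{PE_j>0\}.
$$
Then $PE_j(x)\to1-T(x_N)+V(x_N)>0$ for every $x\in\overline{\RR^N_+}$.
\end{lema}

\begin{proof}
By monotone convergence it suffices to show that $E=\bigcup_jE_j$ has
full measure. Since $|n_N|<1$, a horizontal rotation and translation
reduce us to $E_0=\{x_1>-px_N\}$, where $p/\sqrt{1+p^2}=n_N$.

\smallskip
\noindent{\bf Step 1.} {\it A nonlocal Neumann inequality.}
By induction, each $E_j$ is relatively open, is invariant under
translations in $x_2,\dots,x_{N-1}$, and is mapped into itself by
positive translations in $x_1$. Hence $E=\{x_1>\xi(x_N)\}$, with
$\xi:[0,\infty)\to[-\infty,\infty)$ upper semicontinuous and
$\xi(s)\le-ps$. Let $M=\{\xi>-\infty\}$. We must prove that $|M|=0$.

For $r\in[-\infty,\infty]$ put
$$
A(r,\sigma)=\int_{\RR^{N-1}}J(z',\sigma)\sgn(z_1+r)\,dz'.
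$$
This function is odd and nondecreasing in $r$ and even in $\sigma$, and
$A(\infty,\sigma)=K(\sigma)$. If $s\in M$, the point
$(\xi(s),0,\dots,0,s)$ belongs to no $E_j$, so $PE\le0$ there. That is,
\begin{equation}\label{neumann}
\int_0^\infty A\big(\xi(s)-\xi(s'),s-s'\big)\,ds'+V(s)\le0
\qquad\mbox{for }s\in M .
\end{equation}

\smallskip
\noindent{\bf Step 2.} {\it Comparison with a straight line.}
Choose $q<p$ such that $q/\sqrt{1+q^2}>-\beta$, and put
$$
a(\sigma)=A(q\sigma,\sigma),\qquad D(s)=\int_s^\infty a+V(s).
$$
The function $a$ is odd and $|a|\le K$. The function $D$ is the defect
\eqref{defect} of the wedge $\{x_1>-qx_N\}$. It is integrable, and
\eqref{total} gives
\begin{equation}\label{positive}
\int_0^\infty D>0 .
\end{equation}
If $S\subset[0,\infty)$ has finite measure, the integral of $a(s-s')$
over $S\times S$ vanishes. Therefore
\begin{equation}\label{odd}
\int_S\int_{S^c}a(s-s')\,ds'\,ds
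=\int_S\int_{-\infty}^sa(\sigma)\,d\sigma\,ds=\int_S(V-D).
\end{equation}

For $m>0$ let $S=\{s:\xi(s)>-qs-m\}$. This subset of $M$ is bounded,
because $\xi(s)\le-ps$ and $q<p$. Integrate \eqref{neumann} over $S$.
The contribution of $S\times S$ vanishes by antisymmetry. If $s\in S$
and $s'\notin S$, then $\xi(s)-\xi(s')>-q(s-s')$, so the integrand is
at least $-a(s-s')$. If moreover $s'\in M^c$, it equals $K(s-s')$.
Using \eqref{odd} we obtain
$$
\int_SD+\int_S\int_{M^c}(K+a)(s-s')\,ds'\,ds\le0 .
$$
As $m\to\infty$ the sets $S$ increase to $M$. Since $K+a\ge0$, we
conclude that
\begin{equation}\label{key}
\int_MD+\int_M\int_{M^c}(K+a)(s-s')\,ds'\,ds\le0 .
\end{equation}

\smallskip
\noindent{\bf Step 3.} {\it Either $M$ or $M^c$ has finite measure.}
We have
$$
K(\sigma)-|a(\sigma)|=\int_{\{|z_1|>|q\sigma|\}}J(z',\sigma)\,dz',
$$
which is bounded below by a positive constant on some interval
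$|\sigma|\le2\ell$. Divide $[0,\infty)$ into consecutive intervals of
length $\ell$, and let $b_i$ be the proportion of the $i$-th one that
lies in $M$. The double integral in \eqref{key} is finite, so
$$
\sum_i\big[b_i(1-b_i)+b_i(1-b_{i+1})+b_{i+1}(1-b_i)\big]<\infty .
$$
Thus $\sum\min(b_i,1-b_i)<\infty$, and $b_i$ crosses $1/2$ only
finitely many times. This proves the claim.

\smallskip
\noindent{\bf Step 4.} {\it Conclusion.}
Suppose that $|M^c|<\infty$. By \eqref{odd} with $S=M^c$ and the
oddness of $a$,
$$
\int_M\int_{M^c}a(s-s')\,ds'\,ds=\int_{M^c}(D-V).
$$
Then \eqref{key} reads
$$
\int_0^\infty D+\Pi(M^c)-\int_{M^c}V\le0,
$$
which contradicts \eqref{positive} and Lemma \ref{film}. Hence
$|M|<\infty$. Now \eqref{odd} with $S=M$ turns \eqref{key} into
$\Pi(M)+\int_MV\le0$. Lemma \ref{film} gives first $\Pi(M)=0$ and then
$|M|=0$.
\end{proof}

\section{Barriers}\label{s.bar}

Let $\U$ be the set of points of $\Ob\times[0,\infty)$ that have a
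relative neighborhood on which $u_\ep=1$ for all small $\ep$. It is
relatively open, and on each of its compact subsets $u_\ep=1$ for all
small $\ep$. We study $\U$ through smooth test fronts, in the spirit of
\cite{BS2} and \cite{BDL}.

Fix $\alpha\in(0,1/8)$, depending only on $N$ and $\kappa$, such that
\begin{equation}\label{alpha}
\big|\{\omega\in S^{N-1}:|\omega_N|\le2\alpha\}\big|\le
\frac{1-\kappa}2\,\big|\{\omega\in S^{N-1}:\omega_N\le-1/2\}\big| .
\end{equation}

\begin{prop}\label{barrier}
Assume \eqref{H}. Let $B$ be an open ball, $0\le t_1<t_2$ and
$\C=(\overline B\cap\Ob)\times[t_1,t_2]$. Let $\varphi$ be smooth in
$\RR^N\times\RR$, with
$$
\nabla\varphi\ne0\quad\mbox{and}\quad\varphi_t<\K[\varphi]
\qquad\mbox{on }\Gamma=\C\cap\{\varphi=0\}.
$$
Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $-1<n\cdot\nu<\beta$ at all points of $\Gamma$ on
$\partial\Omega$;
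\item[(ii)] \eqref{D} holds, and $|n+\nu|\le\alpha$ at all points of
$\Gamma$ on $\partial\Omega$.
\end{enumerate}
Assume also that the points of $\C\cap\{\varphi\ge0\}$ with
$x\in\partial B$ belong to $\U$, and that for small $\ep$ we have
$u_\ep(\cdot,t_1)=1$ in a fixed relative neighborhood of
$\{x\in\overline B\cap\Ob:\varphi(x,t_1)\ge0\}$.

Then, on each compact subset of $\C\cap\{\varphi>0\}$, we have
$u_\ep=1$ for all small $\ep$.
\end{prop}

\begin{proof}
For $x\in\Ob$ we define
$$
\psi_\ep(x,t)=\varphi(x,t)+\ep\,\zeta\Big(\frac{\rho(x)}\ep\Big),
\qquad
\zeta(s)=\begin{cases}-(1+s)^{2-\gamma}&\mbox{in case (i)},\\
0&\mbox{in case (ii)}.\end{cases}
$$
In case (i), $\zeta$ is sublinear, $\zeta'\to0$, and $\zeta''$ is a
positive multiple of $(1+s)^{-\gamma}$. This term bends the front
enough to dominate the effect of the wall at large heights. In both
cases $\psi_\ep\to\varphi$ uniformly on $\C$.

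Let $k_i=\lfloor t_i/h\rfloor$. It suffices to prove that, for small
$\ep$,
\begin{equation}\label{claim}
x\in\overline B\cap\Ob,\quad k_1\le k\le k_2,\quad\psi_\ep(x,kh)\ge0
\quad\Longrightarrow\quad u_\ep^k(x)=1 .
\end{equation}
Suppose that this fails along a sequence $\ep\to0$. Let $k=k(\ep)$ be
the first step at which it fails, and $x_\ep$ a point where it does. We
pass to subsequences freely. Then $(x_\ep,kh)\to(\bar x,\bar t)\in\C$,
with $\varphi(\bar x,\bar t)\ge0$. The hypotheses give
$\bar x\notin\partial B$ and $k>k_1$. Hence
\begin{equation}\label{bad}
P_\ep u^{k-1}_\ep(x_\ep)\le0,
\end{equation}
and there is $r_1>0$ such that
\begin{equation}\label{before}
u_\ep^{l}\ge\sgn\psi_\ep(\cdot,lh)\quad\mbox{in }
B_{r_1}(x_\ep)\cap\Omega,\qquad k_1\le l<k .
\end{equation}
If $\varphi(\bar x,\bar t)>0$, these contradict \eqref{pure}. So
$(\bar x,\bar t)\in\Gamma$. From now on $n$, $\nu$, $\beta$ and the
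derivatives of $\varphi$ are evaluated at this point. Put
$s_\ep=\rho(x_\ep)/\ep$. We contradict \eqref{bad} in each of three
cases.

\medskip
\noindent{\bf Case I.} {\it Either $\bar x\in\Omega$, or {\rm(i)} holds
and $s_\ep\to\infty$.}
Let $\delta=\ep+\zeta''(s_\ep)$ and $R=cs_\ep$. We take $c$ so small
that $\ep R\le r_1$ and $\rho\ge\rho(x_\ep)/2$ in $B_{\ep R}(x_\ep)$.
Then $R^{-\gamma}\le C\delta$. Set
$$
f(z)=\ep^{-1}\psi_\ep\big(x_\ep+\ep z,(k-1)h\big),\qquad|z|<R .
$$
By \eqref{before} and \eqref{tail},
$$
P_\ep u_\ep^{k-1}(x_\ep)\ge\int_{B_R}J\sgn f\,dz-o(\delta).
$$
Since $\psi_\ep(x_\ep,kh)\ge0$, we have
$f(0)\ge-C_J\ep\varphi_t-o(\ep)$. Moreover
$\nabla f(0)\to\nabla\varphi$, and
$$
D^2f=\ep D^2\varphi+\zeta''(\rho/\ep)\,\nabla\rho\otimes\nabla\rho
+\ep\,\zeta'(\rho/\ep)\,D^2\rho ,
$$
where the right side is evaluated at $(x_\ep+\ep z,(k-1)h)$. Thus
$|D^2f|\le C\delta$ in $B_R$.

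Let $\mu=\lim\ep/\delta\in[0,1]$. If $\bar x\in\Omega$, then
$\zeta''(s_\ep)=O(\ep^\gamma)$ and $\mu=1$. So $\mu<1$ is possible only
if $\bar x\in\partial\Omega$, and in any case
$D^2f/\delta\to\mu D^2\varphi+(1-\mu)\nu\otimes\nu$ locally uniformly.
Lemma \ref{cons} yields
$$
\liminf\frac{P_\ep u_\ep^{k-1}(x_\ep)}\delta\ge
\frac{c_0C_J}{|\nabla\varphi|}
\Big(\mu\big(\K[\varphi]-\varphi_t\big)
+(1-\mu)\big(1-(n\cdot\nu)^2\big)\Big)>0 .
$$

\medskip
\noindent{\bf Case II.} {\it {\rm(i)} holds and $s_\ep$ is bounded.}
Choose coordinates with $\nu=-e_N$, so that $-\beta<n_N<1$. Let
$\bar x_\ep$ be the projection of $x_\ep$ on $\partial\Omega$. In the
variable $X=(x-\bar x_\ep)/\ep$, the domain converges to $\RR^N_+$, the
point $x_\ep$ converges to some $X_*$, and $g$ converges to
$g(\bar x)$. We use the notation of Section \ref{s.flat} with this
value of $g$.

Say that a set $E$ is \emph{filled at step $i$} if, for every
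$X\in E\cap\RR^N_+$, we have $u_\ep^{k-i}(\bar x_\ep+\ep X)=1$ for all
small $\ep$. If this holds and $X_\ep\to X$, then Fatou's lemma and the
continuity of translations in $L^1$ give
\begin{equation}\label{fatou}
\liminf P_\ep u_\ep^{k-i}(\bar x_\ep+\ep X_\ep)\ge PE(X).
\end{equation}
In particular, $\{PE>0\}$ is then filled at step $i-1$.

Assume first that $k-k_1$ equals a constant $i_0$. Then $\bar t=t_1$,
and $\RR^N_+$ is filled at step $i_0$ by hypothesis. Since
$P\RR^N_+>0$, it is also filled at steps $i_0-1,\dots,1$. Now
\eqref{fatou} with $i=1$ and $X=X_*$ contradicts \eqref{bad}.

Assume next that $k-k_1\to\infty$, and let $\eta>0$. For fixed $i$ and
$X\in\RR^N_+$, we use $\psi_\ep(x_\ep,kh)\ge0$ and $h=O(\ep^2)$ to get
$$
\begin{aligned}
\liminf\ep^{-1}\psi_\ep\big(\bar x_\ep+\ep X,(k-i)h\big)
&\ge\nabla\varphi\cdot(X-X_*)+\zeta(X_N)-\zeta(X_{*,N})\\
&\ge(\nabla\varphi-\eta e_N)\cdot X-C_\eta .
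\end{aligned}
$$
The constant $C_\eta$ does not depend on $i$ or $X$. For small $\eta$,
the set $E_0$ where the last expression is positive is a wedge as in
Lemma \ref{invasion}. By \eqref{before}, $E_0$ is filled at every step
$i\ge1$. By induction on $j$, the same is true of each set $E_j$ of
that lemma. For large $j$ we have $PE_j(X_*)>0$, and \eqref{fatou} with
$i=1$ contradicts \eqref{bad}.

\medskip
\noindent{\bf Case III.} {\it {\rm(ii)} holds and
$\bar x\in\partial\Omega$.}
Put $\phi(y)=\varphi(y,(k-1)h)-\varphi(x_\ep,kh)$. Then
$\phi(x_\ep)=-h\varphi_t+o(h)$, and $u_\ep^{k-1}\ge\sgn\phi$ in
$B_{r_1}(x_\ep)\cap\Omega$. Let $m$ be the measure $J_\ep(x_\ep-y)\,dy$
and let
$$
W=B_{r_1}(x_\ep)\setminus\Omega,\qquad W^+=W\cap\{\phi>0\}.
$$
By \eqref{D} and \eqref{tail},
\begin{equation}\label{split}
P_\ep u_\ep^{k-1}(x_\ep)\ge\int_{B_{r_1}(x_\ep)}\sgn\phi\,dm
+(1-\kappa)\,m(W)-2\,m(W^+)-o(\ep).
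\end{equation}
Lemma \ref{cons} with $\delta=\ep$ shows that the integral is at least
$c\,\ep$, with $c>0$. It remains to prove that
\begin{equation}\label{ratio}
2\,m(W^+)\le(1-\kappa)\,m(W)+o(\ep).
\end{equation}

Write $z=y-x_\ep$ and $e=-\nu$. The ball $|z|\le\ep^{7/4}$ has
$m$-measure $O(\ep^{3N/4})=o(\ep)$ and may be ignored. If $r_1$ and
$\ep$ are small and $\ep^{7/4}<|z|<r_1$, then
$$
|\rho(y)-\rho(x_\ep)-e\cdot z|\le\alpha|z|,
$$
and $\phi(y)>0$ implies $n\cdot z\ge-\alpha|z|$. Since
$|n-e|\le\alpha$, every such point of $W^+$ satisfies
$$
|e\cdot z|\le2\alpha|z|\qquad\mbox{and}\qquad\rho(x_\ep)\le3\alpha|z| .
$$
On the other hand, if $\rho(x_\ep)\le3\alpha|z|$ and
$e\cdot z\le-|z|/2$, then $\rho(y)\le(4\alpha-\frac12)|z|<0$, so
$y\in W$. Thus, on each sphere centered at $x_\ep$ that meets $W^+$,
the set $W^+$ lies in a belt and $W$ contains a cap, as in
\eqref{alpha}. Since $J$ is radial, \eqref{ratio} follows. Then
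\eqref{split} contradicts \eqref{bad}, and \eqref{claim} is proved.
\end{proof}

\section{Convergence for all times under condition (D)}\label{s.main}

We begin with the initial condition.

\begin{lema}\label{initial}
Under the hypotheses of Theorem \ref{main},
$\{w_0>0\}\times\{0\}\subset\U$.
\end{lema}

\begin{proof}
Let $w_0(x_0)>0$. We use the shrinking balls
\begin{equation}\label{ball}
\varphi(x,t)=r^2-|x-y_0|^2-2N(t-t_1),\qquad
t_1\le t\le t_1+\frac{r^2}{4N},
\end{equation}
with $B=B_{2r}(y_0)$ and $t_1=0$. On their zero set
$\nabla\varphi\ne0$ and $\varphi_t=-2N<-2(N-1)=\K[\varphi]$. Also
$\varphi<0$ on $\partial B$.

If $x_0\in\Omega$, take $y_0=x_0$ and $r$ small. Then $\Gamma$ does not
meet the wall. If $x_0\in\partial\Omega$, take
$y_0=x_0-(1-\eta)r\,\nu(x_0)$. At the points of $\Gamma$ on the wall we
have $n=(y_0-x)/|y_0-x|$ and $-n\cdot\nu\ge1-\eta-Cr$. So (ii) holds if
$\eta$ and $r$ are small. In both cases $\varphi(x_0,0)>0$, and
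Proposition \ref{barrier} gives $(x_0,0)\in\U$.
\end{proof}

\begin{lema}\label{super}
Under \eqref{D}, $\chi_\U$ is a supersolution of \eqref{mcf}.
\end{lema}

\begin{proof}
Let $\chi_\U-\varphi$ have a local minimum at $(x_0,t_0)$, $t_0>0$.

If $(x_0,t_0)\in\U$, then $\varphi$ has a local maximum there. At an
interior point this gives $\nabla\varphi=0$ and $\varphi_t=0$. At a
boundary point it gives $\nabla\varphi=c\,\nu$ with $c\ge0$, so that
$\nabla\varphi\cdot\nu\ge\beta|\nabla\varphi|$. In both cases
Definition \ref{visc} is satisfied.

Now let $(x_0,t_0)\notin\U$. We may assume that $\varphi(x_0,t_0)=0$.
After subtracting $|x-x_0|^4+(t-t_0)^2$ from $\varphi$, we have near
this point
\begin{equation}\label{inside}
\{\varphi\ge0\}\setminus\{(x_0,t_0)\}\subset\U .
\end{equation}
Suppose that the requirement of Definition \ref{visc} fails. We show
that $(x_0,t_0)\in\U$, which is absurd.

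Assume first that $\nabla\varphi(x_0,t_0)\ne0$. Then
$\varphi_t<\K[\varphi]$ in a small cylinder $\C$ centered at
$(x_0,t_0)$. If $x_0\in\Omega$, we take $\C$ disjoint from the wall. If
$x_0\in\partial\Omega$, then $n\cdot\nu<\beta$ at $(x_0,t_0)$. After
shrinking $\C$, the inequality in (i) holds on its whole intersection
with the wall if $n\ne-\nu$ at $(x_0,t_0)$, and the inequality in (ii)
does if $n=-\nu$. By \eqref{inside} and compactness, for small $\eta>0$
the part of $\{\varphi+\eta\ge0\}$ on the bottom of $\C$ and on
$\partial B$ lies in $\U$. Proposition \ref{barrier} applied to
$\varphi+\eta$ gives $(x_0,t_0)\in\U$.

Assume next that $\nabla\varphi(x_0,t_0)=0$. The boundary inequality
would then hold trivially, so $x_0\in\Omega$. Moreover $D^2\varphi=0$
and $\varphi_t<0$ at $(x_0,t_0)$. Let $t_1=t_0-r^2/(8N)$ with $r$
small. In $\overline B_r(x_0)$ we have
$$
\varphi(\cdot,t_1)=|\varphi_t(x_0,t_0)|\,\frac{r^2}{8N}+o(r^2)>0,
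$$
so $\overline B_r(x_0)\times\{t_1\}\subset\U$. Proposition
\ref{barrier} applied to the function \eqref{ball} with $y_0=x_0$ gives
again $(x_0,t_0)\in\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v=\|w_0\|_\infty\,\chi_\U$. Problem \eqref{mcf} is positively
homogeneous, so $v$ is a supersolution by Lemma \ref{super}. By Lemma
\ref{initial}, $v(\cdot,0)\ge w_0$. Theorem \ref{comp} gives $v\ge w$,
and hence $\{w>0\}\subset\U$. The statement for $\{w<0\}$ follows on
replacing $u_\ep$, $g$, $\beta$, $w$ by their negatives.
\end{proof}

\section{The case of a wider kernel for the solid}\label{s.wide}

Without \eqref{D}, only alternative (i) of Proposition \ref{barrier} is
available. It is enough for classical flows, because they meet the wall
transversally. As in \cite{CERW}, we perturb the solution by a small
multiple of a function with large time derivative and large normal
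derivative.

\begin{proof}[Proof of Theorem \ref{smooth}]
At the points of $\Gamma$ on the wall, $|n\cdot\nu|\le\kappa<1$. So
there is a smooth time dependent vector field, tangent to
$\partial\Omega$, whose product with $\nabla\varphi$ is positive on
$\Gamma$. Follow its flow at a fixed time. Each point of $\Ob$ where
$|\varphi|$ is small is then joined to $\Gamma$ by a curve of length at
most $C|\varphi|$, and points of the wall stay on the wall. Hence, where
$|\varphi|$ is small,
$$
|\varphi_t-\K[\varphi]|\le C_1|\varphi|\ \mbox{ in }\Ob,\qquad
\big|\nabla\varphi\cdot\nu-\beta|\nabla\varphi|\big|\le C_1|\varphi|
\ \mbox{ on }\partial\Omega .
$$
Let $v=e^{\Lambda't-\Lambda\rho}$ and $\varphi^\eta=\varphi-\eta v$. On
$\{\varphi^\eta=0\}$ we have $\varphi=\eta v$, and on the wall
$\nabla v=\Lambda v\,\nu$. Therefore, for small $\eta>0$, on
$\{\varphi^\eta=0\}\cap(\Ob\times[0,t_*])$,
$$
\begin{aligned}
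\varphi^\eta_t-\K[\varphi^\eta]
&\le\eta v\,\big(C_1+C(\Lambda)-\Lambda'\big),\\
\nabla\varphi^\eta\cdot\nu-\beta|\nabla\varphi^\eta|
&\le\eta v\,\big(C_1-(1-\kappa)\Lambda\big)
\quad\mbox{if }x\in\partial\Omega .
\end{aligned}
$$
Choose first $\Lambda$ and then $\Lambda'$ so that both right sides are
negative. For small $\eta$ the zero set of $\varphi^\eta$ is still
transversal to the wall, so (i) holds. The set
$\{\varphi^\eta(\cdot,0)\ge0\}\cap\Ob$ is a compact subset of
$\{\varphi(\cdot,0)>0\}$. Apply Proposition \ref{barrier} to
$\varphi^\eta$ with $B\supset\Ob$, and let $\eta\to0$. This proves the
statement for $\{\varphi>0\}$. The other one follows by changing signs.
\end{proof}

We end with the counterexample.

\begin{proof}[Proof of Theorem \ref{fail}]
Here $g=\beta=\cos\theta\in(0,1)$. In polar coordinates
$(r,\vartheta)$, let
$$
O=\{r<1+j^{-3/2}\cos j\vartheta\},\qquad
\Omega=B_4\setminus\overline O .
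$$
We fix $j$ so large that $\partial O\subset\{1/2<r<3/2\}$, that
$-\nu\cdot x/|x|\ge\beta$ on $\partial O$, and that $\partial O$ has a
point $x_0$ of negative curvature.

Let $\Theta$ be smooth and nondecreasing, with $\Theta(s)=s$ for
$s\ge-1$ and $\Theta$ constant for $s\le-2$. Put
$$
v(x,t)=\Theta(4-|x|^2-2t),\qquad w_0=v(\cdot,0).
$$
Then $v_t=\K[v]$ where $\nabla v\ne0$, and $v_t=0$ elsewhere. Also
$\nabla v\cdot\nu\ge\beta|\nabla v|$ on $\partial O$, and $\nabla v=0$
on $\partial B_4$. So $v$ is a supersolution, and Theorem \ref{comp}
gives $w\le v<0$ in $\Ob\times[2,\infty)$.

We now construct a set that the scheme keeps in the phase $+1$. Since
$O$ is concave at $x_0$, we have $\K[-\rho]>0$ in a small closed disc
$\overline U$ centered at $x_0$. Choose a smooth $b\ge0$ supported in
$U$, with $b(x_0)>0$. We take it so small in $C^2$ that
$\phi=b-\rho$ satisfies $\nabla\phi\ne0$ and $\K[\phi]>0$ in
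$\overline U$. Since $\lambda>1$, there is $L_0$ such that $gG\ge2J$
for $|z|\ge L_0$. With $T$ and $V$ as in Section \ref{s.flat}, choose
$L>L_0$ such that $T(L-L_0)<1/4$. Define
$$
F_\ep=\{x\in\Ob:\ \mathrm{dist}(x,O)\le L\ep+b(x)\}.
$$
We claim that, for small $\ep$, if $u=1$ on $F_\ep$ then $P_\ep u>0$ on
$F_\ep$. Let $x\in F_\ep$ and $s=\mathrm{dist}(x,O)/\ep$.

If $s\le L$, we use only that $u=1$ within distance $L\ep$ of $O$.
Rescaling as in Case II of Proposition \ref{barrier}, we get, uniformly
in $x$,
$$
P_\ep u(x)\ge1-2T(L-s)-T(s)+V(s)-o(1).
$$
For $s\le L_0$ the main term is at least $\frac12-2T(L-L_0)>0$. For
$L_0\le s\le L$ we have $V\ge2T$, so it is at least $T(L)>0$.

If $s>L$, then $b(x)>0$ and $x\in U$. All points $y$ of the solid are
at distance at least $L_0\ep$ from $x$, so
$gG_\ep(x-y)\ge J_\ep(x-y)$. Near $x$, every $y\in\Omega$ with
$\phi(y)>\phi(x)$ belongs to $F_\ep$. Hence, for a fixed small $r_1$,
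$$
P_\ep u(x)\ge\int_{B_{r_1}(x)}J_\ep(x-y)
\sgn\big(\phi(y)-\phi(x)\big)\,dy-o(\ep).
$$
By Lemma \ref{cons} with $\tau=0$ and the compactness of $\overline U$,
this is positive for small $\ep$, uniformly in $x$. The claim is
proved.

Finally, $w_0>0$ on $F_\ep$. By induction, $u_\ep^k=1$ on $F_\ep$ for
all $k$. The theorem follows with
$\Omega'=\{x\in\Omega:\mathrm{dist}(x,O)<b(x)\}$.
\end{proof}

\end{document}
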